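\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\bb}{\mathbf b}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\bq}{\mathbf q}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\langle}
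\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Prandtl expansion for MHD without resistivity]{Validity of the Prandtl expansion for the 2D MHD equations without resistivity in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the vanishing viscosity limit and the Prandtl expansion in $L^\infty$ for the 2D incompressible MHD system without resistivity, in a bounded simply connected domain with a no-slip wall. The initial data are arbitrary in a Sobolev space of high order, with a magnetic field that is tangent to the wall and does not vanish on it. No monotonicity, analyticity, smallness or higher order compatibility condition is assumed. The expansion holds on a time interval independent of the viscosity, and it persists as long as the ideal flow and the boundary layer are regular and the layer is sub-Alfv\'enic. The main step is a uniform energy estimate for the linearized system. We also show that the Alfv\'en threshold in this estimate cannot be raised.
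\end{abstract}

\maketitle

\section{Introduction and Main Result}

This paper concerns the limit $\e\to0$ for the incompressible magnetohydrodynamic (MHD) system with viscosity $\e^2$ and no resistivity,
\begin{equation}\label{MHD}
\begin{cases}
\p_t\bu+\bu\cdot\nabla\bu+\nabla p-\bb\cdot\nabla\bb=\e^2\Delta\bu,\\
\p_t\bb+\bu\cdot\nabla\bb-\bb\cdot\nabla\bu=0,\qquad \dv\bu=\dv\bb=0,\\
\bu|_\Gamma=0,\quad \bb\cdot\bn|_\Gamma=0,\qquad (\bu,\bb)|_{t=0}=(\bu_0,\bb_0),
\end{cases}
\end{equation}
in a bounded simply connected domain $\Omega\subset\mathbb R^2$ with smooth boundary $\Gamma$. Near $\Gamma$, let $x$ be the arc length, $y$ the distance to $\Gamma$, and $(\bt,\bn)$ the positively oriented unit frame with $\bn$ pointing inward. We fix a cut-off $\chi(y)$, supported where these coordinates are defined and equal to $1$ near $y=0$.

Let $(\bu^0,\bb^0,p^0)$ solve the ideal system, that is, \eqref{MHD} with $\e=0$ and with $\bu\cdot\bn=0$ in place of the no-slip condition. Let $\bar u,\bar b,\bar p$ be the traces of $\bu^0\cdot\bt$, $\bb^0\cdot\bt$, $p^0$ on $\Gamma$. Prandtl's theory predicts that, in the variable $Y=y/\e$, the flow near the wall is described by the solution $(u^p,v^p,b^p,g^p)$ of
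\begin{equation}\label{BL}
\begin{cases}
\p_tu+u\p_xu+v\p_Yu-b\p_xb-g\p_Yb-\p_Y^2u=-\p_x\bar p,\\
\p_tb+u\p_xb+v\p_Yb-b\p_xu-g\p_Yu=0,\qquad \p_xu+\p_Yv=\p_xb+\p_Yg=0,\\
(u,v,g)|_{Y=0}=0,\quad \lim\limits_{Y\to\infty}(u,b)=(\bar u,\bar b),\quad (u,b)|_{t=0}=(\bar u,\bar b)|_{t=0}.
\end{cases}
\end{equation}

We recall what is known. Without magnetic field, the Prandtl expansion has been justified for analytic data \cite{SC}, for vorticity supported away from the wall \cite{Mae}, and in Gevrey classes near monotone concave shear layers \cite{GMM}. In Sobolev spaces the layer equations can be ill-posed \cite{GD}, and the expansion can be unstable even around smooth shear layers \cite{Gr}. Solving the layer equations and justifying the expansion are therefore separate problems.

A tangential magnetic field has a stabilizing effect, see \cite{GP}. When the resistivity is of the same order as the viscosity, Liu, Xie and Yang solved the layer equations in Sobolev spaces \cite{LXY1}. They also justified the expansion for a short time, over a flat wall and under compatibility conditions of high order \cite{LXY2}. This was extended to variable density in \cite{LiX}; see \cite{LYZ} for steady flows, and \cite{LXuY,LY,ZW} for further results on the layer equations. Without resistivity, the inviscid limit is known for a field transverse to the wall, where no strong layer forms \cite{LXY3,CLX}. For a tangential field, Liu, Wang, Xie and Yang \cite{LWXY} derived \eqref{BL} formally. They proved its local well-posedness in Sobolev spaces when $b$ has a positive lower bound, and its linear ill-posedness when $b$ has a double zero at a non-degenerate critical point of $u$. To our knowledge, it has remained open whether the solutions of \eqref{MHD} are actually described by \eqref{BL}. We prove that they are.

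Since we impose no higher order compatibility condition, the layer is singular at $t=Y=0$. Let $\cS^\mu$ be the class of functions on $(0,T]\times\Gamma\times(0,\infty)$ such that
\begin{equation}\label{S}
|(t\p_t)^i\p_x^j(Y\p_Y)^kf|\le C\,t^\mu(1+Y/\sqrt t)^{-l}
\end{equation}
for the indices under consideration, and put $\cS^\mu_r=\{f:\p_Y^if\in\cS^{\mu-i/2},\ 0\le i\le r\}$. A solution of \eqref{BL} is called \emph{regular of order $\ell$} if
\[
U^0:=u^p-\bar u\in\cS^1_3,\qquad B^0:=b^p-\bar b\in\cS^2_3,
\]
with \eqref{S} holding for $i,j,k,l\le\ell$. Away from $t=0$, this only asks for smoothness and decay.

\begin{thm}\label{main}
There are integers $\ell,m,N$ with the following property. Let $\bu_0,\bb_0\in H^m(\Omega)$ be divergence free, with
\[
\bu_0=0,\qquad \bb_0\cdot\bn=0,\qquad \bb_0\cdot\bt>0\qquad\text{on }\Gamma .
\]
\begin{enumerate}
\item[(i)] There is $T>0$ such that $(\bu^0,\bb^0)\in C([0,T];H^m)$, and \eqref{BL} has a solution on $[0,T]$ which is regular of order $\ell$ and sub-Alfv\'enic:
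\begin{equation}\label{subA}
\inf_{t,x,Y}\,(b^p-|u^p|)>0 .
\end{equation}
\item[(ii)] Let $T$ be any time with the properties in {\rm(i)}. Then, for all small $\e$, \eqref{MHD} has a unique strong solution $(\bu^\e,\bb^\e)$ on $[0,T]$, and
\begin{equation}\label{conv}
\sup_{0\le t\le T}\Big\|(\bu^\e,\bb^\e)-(\bu^0,\bb^0)-\chi(y)\,(U^0\bt,B^0\bt)\Big(t,x,\frac y\e\Big)\Big\|_{L^\infty(\Omega)}\le C\e .
\end{equation}
The same holds if the data of \eqref{MHD} are modified by divergence free fields in $H^2\cap H^1_0$ of norm at most $\e^N$.
\end{enumerate}
\end{thm}

\begin{rem}
In particular $(\bu^\e,\bb^\e)\to(\bu^0,\bb^0)$ in $L^\infty(0,T;L^2)$ at the rate $\e^{1/2}$. The layer is strong, since $U^0|_{Y=0}=-\bar u$ and $\bar u$ is nonzero in general. In (ii) neither $T$ nor the layer has to be small, and the flow may reverse. The field may vanish inside $\Omega$. The case $\bb_0\cdot\bt<0$ follows by changing the sign of $\bb$. We have not tried to optimize $\ell,m,N$.
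\end{rem}

The proof rests on a linear estimate that is uniform in $\e$ (Theorem \ref{linear}). Our second result shows that the positivity of $b^p$, which suffices to solve \eqref{BL}, does not suffice for this estimate, and that the ratio $|u^p|/b^p$ cannot be allowed to exceed $1$.

\begin{thm}\label{sharp}
Let $\Omega$ be the unit disc and $\kappa>1$. There are smooth profiles $U_*(Y),B_*(Y)$, constant for large $Y$, with $U_*(0)=0$, $\inf B_*>0$ and $0\le U_*\le\kappa B_*$, such that the uniform estimate \eqref{mainest} around $\bu=\chi U_*(y/\e)\bt$, $\bb=\chi B_*(y/\e)\bt$ fails for every $T>0$.
\end{thm}

This is a statement about the linear estimate. We do not claim that \eqref{subA} is necessary for each individual layer.

Let us describe the main idea. We write perturbations in terms of a Lagrangian displacement, as Frieman and Rotenberg \cite{FR} did for ideal flows. This removes the terms of size $\e^{-1}$. The natural multiplier is then the good unknown of \cite{LXY2}. However, viscosity makes it produce a term with the gradient of the magnetic perturbation. In \cite{LXY2} such terms are absorbed by the resistivity, which is absent here. Near a constant field, one knows how to recover some magnetic dissipation by testing with the Laplacian of the displacement, see for instance \cite{LXZ}. That multiplier is not admissible at a no-slip wall. Our observation is that the bad term carries the factor $u^p/b^p$, which vanishes on the wall. Hence it suffices to recover the dissipation with a weight that vanishes there too. The weighted multiplier is admissible, and the two multipliers together give a coercive energy and a coercive dissipation under \eqref{subA}.

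Section 2 reformulates the system. Sections 3 and 4 prove linear and nonlinear stability. In Section 5 we construct approximate solutions and prove Theorem \ref{main}. Theorem \ref{sharp} is proved in Section 6. The Appendix solves \eqref{BL} and its linearization for incompatible data, using the coordinates of \cite{LWXY}.

\section{Reformulation of the system}

We denote by $\|\cdot\|$ and $\la\cdot,\cdot\ra$ the norm and product of $L^2(\Omega)$, and $L^pH^k=L^p(0,T;H^k(\Omega))$. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $\e$. Let $d$ be smooth, positive in $\Omega$ and equal to $y$ near $\Gamma$. We often use Hardy's inequality $\|f/d\|\lesssim\|\nabla f\|$ for $f\in H^1_0$, and $\|\nabla^2f\|\lesssim\|\Delta f\|$ for $f\in H^2\cap H^1_0$.

Put $\nabla^\perp=(\p_2,-\p_1)$ and $\{f,g\}=\nabla^\perp f\cdot\nabla g$. With $\bu=\nabla^\perp\varphi$ and $\bb=\nabla^\perp\psi$, the system \eqref{MHD} is equivalent to $\cM=\cI=0$, where
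\[
\cM(\varphi,\psi)=\p_t\Delta\varphi+\{\varphi,\Delta\varphi\}-\{\psi,\Delta\psi\}-\e^2\Delta^2\varphi,\qquad
\cI(\varphi,\psi)=\p_t\psi+\{\varphi,\psi\},
\]
together with
\begin{equation}\label{BC}
\varphi=\p_y\varphi=\psi=0\quad\text{on }\Gamma .
\end{equation}
A \emph{strong solution} is one with
\begin{equation}\label{strong}
\varphi,\psi\in C([0,T];H^3),\qquad \varphi\in L^2H^4,\qquad \p_t\varphi\in L^2H^2 .
\end{equation}
We use the standard local theory for fixed $\e$: data in $H^3$ satisfying \eqref{BC} generate a unique strong solution, which continues as long as its $H^3$ norm stays bounded. It follows by iterating between the Stokes system and the transport equation, as in \cite{LZ}.

\subsection{Admissible families}
Let $\cC_k$ be the set of families $f=f^\e(t,\cdot)$ such that $f$, $\p_tf$, $\e\nabla f$, $\e^2\nabla^2f$, and their derivatives of order at most $k$ along fixed smooth vector fields tangent to $\Gamma$, are bounded uniformly in $t$ and $\e$. This is an algebra. Since $d\nabla$ consists of tangent fields, every $f\in\cC_1$ satisfies
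\begin{equation}\label{Cb}
|\nabla f|\lesssim\e^{-1},\qquad |\nabla^jf|\lesssim\e^{1-j}d^{-1}\quad(j=1,2,3).
\end{equation}

A family $(\varphi,\psi)$ satisfying \eqref{BC} is \emph{admissible} if $\bu=\nabla^\perp\varphi$ and $\bb=\nabla^\perp\psi$ have the following properties.
\begin{enumerate}
\item[(H1)] $\bu,\bb\in\cC_2$.
\item[(H2)] $\mathbf r:=\nabla^\perp\cI(\varphi,\psi)=\p_t\bb+\bu\cdot\nabla\bb-\bb\cdot\nabla\bu$ satisfies $|\mathbf r|\lesssim\e$.
\item[(H3)] There are constants $y_0,c_0>0$ and $\alpha_0\in(0,1)$ such that $b_\tau\ge c_0$ and $|u_\tau|\le\alpha_0b_\tau$ for $y\le y_0$.
\end{enumerate}
Subscripts $\tau,n$ denote components. Take $0\le\chi_0(y)\le1$ smooth, equal to $1$ for $y\le y_0/2$ and to $0$ for $y\ge y_0$, and define
\[
\beta=\chi_0b_\tau+1-\chi_0,\qquad \be=\bb/\beta,\qquad \alpha=\chi_0u_\tau/b_\tau,\qquad \bw=\bu-\alpha\bb,
\]
\[
D_u=\p_t+\bu\cdot\nabla,\qquad D_w=\p_t+\bw\cdot\nabla,\qquad D_b=\bb\cdot\nabla,\qquad D_e=\be\cdot\nabla .
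\]
Thus $D_u=D_w+\alpha D_b$, $D_b=\beta D_e$ and $[D_u,D_b]=\mathbf r\cdot\nabla$. Although $\nabla\bu$ and $\nabla\bb$ are of size $\e^{-1}$, the fields $\be$ and $\bw$ are uniformly Lipschitz.

\begin{lem}\label{struct}
We have $\alpha,\beta\in\cC_2$, $\nabla\be,\nabla\bw\in\cC_1$ and $|\alpha|\le\min\{\alpha_0,Cd/\e\}$. Let $P$ be one of $D_u,D_w,D_b,D_e$. Then $P$ maps $\cC_1$ into uniformly bounded functions, $|Pd|\lesssim d$, and for $j=1,2,3$,
\begin{equation}\label{comm}
|[\nabla^j,P]f|\lesssim\sum_{i=1}^j\e^{i-j}|\nabla^if|+\sum_{i=1}^{j-1}\e^{i-j}|\nabla^iD_ef|+\e^{1-j}d^{-1}|D_ef| .
\end{equation}
For $j=1$, the factor $d^{-1}$ may be replaced by $\e^{-1}$.
\end{lem}

\begin{proof}
The claims on $\alpha,\beta$ follow from (H1), (H3) and $\bu|_\Gamma=0$. Away from $\Gamma$ every derivative is tangential, so we consider $y\le y_0/2$. There the metric is $\mathfrak g^2dx^2+dy^2$ with $\mathfrak g$ smooth, and
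\[
\be=\bt+(b_n/b_\tau)\bn,\qquad \bw=(u_n-\alpha b_n)\bn .
\]
Since $\p_y(\mathfrak gb_n)=-\p_xb_\tau$ and $b_n|_\Gamma=0$, both $\p_yb_n$ and $b_n/y$ lie in $\cC_1$. The same holds for $u_n$. For $\lambda\in\cC_2$ we get $\p_y(\lambda b_n)=\lambda\p_yb_n+(y\p_y\lambda)(b_n/y)\in\cC_1$. Hence $\nabla\be,\nabla\bw\in\cC_1$. Also, each $P$ is a combination of $\p_t,\p_x,y\p_y$ with coefficients in $\cC_1$. Finally, $P$ has the form $\lambda D_e$ or $D_w+\lambda D_e$ with $\lambda\in\cC_2$, so \eqref{comm} follows from Leibniz' rule and \eqref{Cb}.
\end{proof}

\subsection{The displacement}
The linearizations of $\cM$ and $\cI$ at $(\varphi,\psi)$ are
\[
\cM'(V,A)=D_u\Delta V-D_b\Delta A+\{V,\Delta\varphi\}-\{A,\Delta\psi\}-\e^2\Delta^2V,\qquad \cI'(V,A)=D_uA-D_bV .
\]
The pair $(V,A)=(D_u\theta,D_b\theta)$ solves $\cI'=0$ up to the error $\mathbf r\cdot\nabla\theta$. We therefore study
\[
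L\theta:=\cM'(D_u\theta,D_b\theta),\qquad\text{and write}\qquad \xi=\nabla^\perp\theta,\quad z=\nabla\theta,\quad \omega=\Delta\theta .
\]
The field $\bv=\nabla^\perp D_u\theta$ equals $D_u\xi-\xi\cdot\nabla\bu$, so that $D_u\bv+\bv\cdot\nabla\bu=D_u^2\xi-\xi\cdot\nabla D_u\bu$. The same identities hold with $D_b,\bb$ in place of $D_u,\bu$. Hence, with $\mathbf G=D_u\bu-D_b\bb$, for every $\zeta\in H^1_0$,
\begin{equation}\label{weak}
\la(D_u^2-D_b^2)z,\nabla\zeta\ra-\e^2\la\nabla\Delta D_u\theta,\nabla\zeta\ra=\la\xi\cdot\nabla\mathbf G,\nabla^\perp\zeta\ra-\la L\theta,\zeta\ra .
\end{equation}

\section{Uniform linear stability}

Let $\sigma_0$ be smooth with $\sigma_0(0)=0$ and $\min\{r,1\}\le\sigma_0(r)\le1$. Put $\sigma=\sigma_0(\lambda_0d/\e)$ and $\rho=\sigma^2/2$. By Lemma \ref{struct} we can fix $\lambda_0$ so large that
\begin{equation}\label{sigma}
|\alpha|\le\alpha_0\sigma .
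\end{equation}
Note that $\sigma\in\cC_2$ and $|P\sigma|\lesssim\sigma$. Define
\[
\cN=\|z\|+\|D_uz\|+\|D_bz\|+\e\|\omega\|+\e^2\|\sigma\nabla\omega\|,\qquad \cD=\e\|D_u\omega\|+\e\|\sigma D_b\omega\| .
\]

\begin{thm}\label{linear}
Let $(\varphi,\psi)$ be admissible on $[0,T]$. If $\theta\in C([0,T];H^3\cap H^2_0)$, $D_u\theta\in L^2(H^3\cap H^2_0)$ and $\p_tD_u\theta\in L^2H^1$, then
\begin{equation}\label{mainest}
\sup_{[0,T]}\cN+\|\cD\|_{L^2(0,T)}\le C\big(\cN(0)+\|L\theta\|_{L^1H^{-1}}\big),
\end{equation}
with $C$ independent of $\e$.
\end{thm}

\subsection{Preliminary estimates}
\begin{lem}\label{prel}
For $P\in\{D_u,D_w,D_b,D_e\}$,
\begin{gather}
\|\nabla P\theta\|+\|D_e\theta/d\|+\|\xi\cdot\nabla\mathbf G\|\lesssim\cN,\label{p1}\\
\e\|\Delta P\theta-P\omega\|+\e\|\dv Pz-P\omega\|\lesssim\cN,\label{p2}\\
\e^2\|\sigma(\nabla\Delta D_u\theta-D_u\nabla\omega)\|+\e^2\|[\nabla,P](\rho\omega)\|\lesssim\cN+\cD.\label{p3}
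\end{gather}
\end{lem}

\begin{proof}
Since $\nabla\be$ is bounded, $\|\nabla D_e\theta\|\lesssim\|D_bz\|+\|z\|$. Hardy's inequality then bounds $D_e\theta/d$, and \eqref{comm} bounds $\nabla P\theta$. Near $\Gamma$ we have $\xi=\xi_\tau\be-(D_e\theta)\bn$, and $|D_e\mathbf G|+d|\nabla\mathbf G|\lesssim1$ by (H1). This proves \eqref{p1}. Estimate \eqref{p2} follows from \eqref{comm} with $j=2$, $f=\theta$, and with $j=1$, $f=z$.

For $f\in H^2\cap H^1_0$, the elliptic estimate for $\sigma f$, together with \eqref{Cb} and Hardy's inequality, gives
\[
\|\sigma\nabla^2f\|\lesssim\|\sigma\Delta f\|+\e^{-1}\|\nabla f\|.
\]
Taking $f=\p_i\theta$ and $f=D_e\theta$, and using \eqref{p2}, we obtain $\e^2\|\sigma\nabla^3\theta\|\lesssim\cN$ and $\e\|\sigma\nabla^2D_e\theta\|\lesssim\cN+\cD$. Now \eqref{comm} with $j=3$ bounds the first term of \eqref{p3}. The second is at most $C\e^2\|\nabla(\rho\omega)\|+C\e\|D_e(\rho\omega)\|\lesssim\cN+\cD$.
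\end{proof}

\subsection{Proof of Theorem \ref{linear}}
We use in \eqref{weak} the test function
\[
\zeta=D_w\theta-\e^2\rho\,\omega\in H^1_0 .
\]
Since $\|\nabla\zeta\|\lesssim\cN$, the right-hand side of \eqref{weak} is $O(\cN^2+\cN\|L\theta\|_{H^{-1}})$. Below, $\approx$ means equality up to $O(\cN^2+\cN\cD)$. All our fields are tangent to $\Gamma$, so integration by parts along them gives no boundary terms. The identities extend to the stated regularity by density and Friedrichs' lemma.

{\bf Step I. The multiplier $D_w\theta$.} We have $[D_w,D_b]=(D_b\alpha)D_b+\mathbf r\cdot\nabla$, so (H2) gives $\|[D_w,D_b]z\|\lesssim\cN$. Therefore
\[
(D_u^2-D_b^2)z=D_w^2z+2\alpha D_bD_wz-(1-\alpha^2)D_b^2z+O_{L^2}(\cN).
\]
Moreover $\nabla D_w\theta=D_wz+\mathbb Wz$, with $\mathbb W=(\p_iw_j)\in\cC_1$. We pair $D_wz$ with the last display. For $\mathbb Wz$ we move one $D_u$ and one $D_b$ onto it. Since $\dv\bw$, $P\alpha$ and $P\mathbb W$ are bounded,
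\begin{equation}\label{I1}
\la(D_u^2-D_b^2)z,\nabla D_w\theta\ra\approx\frac d{dt}\Big\{\frac12\|D_wz\|^2+\frac12\int(1-\alpha^2)|D_bz|^2+\la D_uz,\mathbb Wz\ra\Big\}.
\end{equation}
As $D_w\theta\in H^2_0$, \eqref{p2} and \eqref{sigma} give for the viscous term
\begin{equation}\label{I2}
\e^2\la\Delta D_u\theta,\Delta D_w\theta\ra\approx\e^2\int\big(|D_u\omega|^2-\alpha D_u\omega\,D_b\omega\big).
\end{equation}
The last term has no sign. It is controlled by the second multiplier.

{\bf Step II. The multiplier $-\e^2\rho\omega$.} For $P=D_u$ and $P=D_b$, by \eqref{p3}, \eqref{p2} and $|P\rho|\lesssim\rho$,
\[
\e^2\la Pz,P\nabla(\rho\omega)\ra\approx\e^2\la Pz,\nabla P(\rho\omega)\ra=-\e^2\la\dv Pz,P(\rho\omega)\ra\approx-\e^2\int\rho|P\omega|^2 .
\]
Consequently,
\begin{equation}\label{II1}
-\e^2\la(D_u^2-D_b^2)z,\nabla(\rho\omega)\ra\approx-\e^2\frac d{dt}\la D_uz,\nabla(\rho\omega)\ra+\e^2\int\rho\big(|D_b\omega|^2-|D_u\omega|^2\big).
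\end{equation}
Since $\nabla\rho=0$ on $\Gamma$, the viscous term is
\[
\e^4\la\nabla\Delta D_u\theta,\nabla(\rho\omega)\ra=\e^4\la\nabla\Delta D_u\theta,\rho\nabla\omega\ra-\e^4\la\Delta D_u\theta,\nabla\rho\cdot\nabla\omega+\omega\Delta\rho\ra .
\]
The last product is $\approx0$, because $|\nabla\rho|\lesssim\sigma/\e$, $|\Delta\rho|\lesssim\e^{-2}$ and $\e\|\Delta D_u\theta\|\lesssim\cN+\cD$. By \eqref{p3},
\begin{equation}\label{II2}
\e^4\la\nabla\Delta D_u\theta,\nabla(\rho\omega)\ra\approx\frac{\e^4}2\frac d{dt}\int\rho|\nabla\omega|^2 .
\end{equation}

{\bf Step III. Coercivity.} Add \eqref{I1}--\eqref{II2}. By \eqref{sigma} and $\rho\le1/2$, the terms without time derivative satisfy
\[
(1-\rho)|D_u\omega|^2-\alpha D_u\omega\,D_b\omega+\rho|D_b\omega|^2\ge\frac{1-\alpha_0}2\big(|D_u\omega|^2+\sigma^2|D_b\omega|^2\big).
\]
Let $\mathcal E$ be the sum of the quantities differentiated in time, and put $\cN_0=\|z\|+\e\|\omega\|$. In the cross term of \eqref{II1} write $D_u=D_w+\alpha D_b$. The second part is of lower order: by \eqref{p2},
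\[
-\e^2\la\alpha D_bz,\nabla(\rho\omega)\ra=\e^2\la\alpha D_b\omega,\rho\omega\ra+O(\cN_0\cN)=-\frac{\e^2}2\int D_b(\alpha\rho)\,\omega^2+O(\cN_0\cN)=O(\cN_0\cN).
\]
Hence
\[
\mathcal E=\int\Big(\frac12|D_wz|^2-\frac{\e^2\sigma^2}2D_wz\cdot\nabla\omega+\frac{\e^4\sigma^2}4|\nabla\omega|^2+\frac{1-\alpha^2}2|D_bz|^2\Big)+O(\cN_0\cN).
\]
Since $\sigma\le1$ and $|\alpha|\le\alpha_0<1$, the integrand is a uniformly positive definite form in $(D_wz,\e^2\sigma\nabla\omega,D_bz)$. So $\tilde{\mathcal E}=\mathcal E+C_1(\|z\|^2+\e^2\|\omega\|^2)$ is comparable to $\cN^2$ for large $C_1$. Also $\frac d{dt}(\|z\|^2+\e^2\|\omega\|^2)\approx0$. By Young's inequality,
\[
\frac d{dt}\tilde{\mathcal E}+c\,\cD^2\le C\tilde{\mathcal E}+C\tilde{\mathcal E}^{1/2}\|L\theta\|_{H^{-1}},
\]
and Gronwall's lemma gives \eqref{mainest}. \qed

\section{Nonlinear stability}

\begin{thm}\label{nonlinear}
There is an absolute constant $K\ge1$ with the following property. Let $(\varphi,\psi)$ be admissible on $[0,T]$, of class \eqref{strong} for each $\e$, with $\bb|_\Gamma$ independent of $t$. Let $R_1=\cM(\varphi,\psi)$, $R_2=\cI(\varphi,\psi)$ and $V_0,A_0\in H^3\cap H^2_0$, and suppose that
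\[
\delta:=\|(V_0,A_0)\|_{H^3}+\|R_1\|_{L^2L^2}+\|R_1\|_{W^{1,1}(0,T;H^{-1})}+\|R_2\|_{L^\infty H^3}\le\e^{3K}.
\]
Then, for small $\e$, the strong solution $(\varphi+V,\psi+A)$ of \eqref{MHD} with $(V,A)|_{t=0}=(V_0,A_0)$ exists on $[0,T]$, and $\|(V,A)\|_{L^\infty H^3}\le\e^{-K}\delta$.
\end{thm}

We can now afford to lose powers of $\e$, but no Gronwall exponent may depend on $\e$. We write $a\preceq a'$ if $a\le C\e^{-C'}a'$, where $C'$ is an absolute constant. With $\bv=\nabla^\perp V$ and $\tilde D=D_u+\bv\cdot\nabla$, the equations are
\begin{equation}\label{pert}
\cM'(V,A)=\{A,\Delta A\}-\{V,\Delta V\}-R_1,\qquad \tilde DA-D_bV=-R_2 .
\end{equation}
The magnetic field of a solution of \eqref{MHD} is constant in time on $\Gamma$, so $V,A\in H^2_0$ for all times. On any interval of existence $[0,T']\subset[0,T]$, set
\[
\cX=\|(V,A)\|_{L^\infty H^3}+\|V\|_{L^2H^4}+\|\p_tV\|_{L^2H^2},\qquad \Lambda=\delta+\cX^2 .
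\]
We assume $\cX+\delta\le\e^K$, with $K$ large, and prove that $\cX\preceq\Lambda$.

By (H1), the $W^{2,\infty}$ norms of $\bu,\bb$ and the $L^\infty$ norm of $d\nabla^3\bb$ are $\preceq1$. With Hardy's inequality this gives
\begin{equation}\label{crude}
\|[\Delta,D_b]f\|_{H^{i-2}}\preceq\|f\|_{H^i},\qquad \|D_bV\|_{H^3}\preceq\|V\|_{H^4},\qquad \|\tilde{\mathbf r}\|_{L^2H^2}\preceq\delta+\cX .
\end{equation}
Here $i=1,2$, or $i=3$ and $f\in H^2_0$, and $\tilde{\mathbf r}=\mathbf r+\bv\cdot\nabla\bb-\bb\cdot\nabla\bv$, so that $[\tilde D,D_b]=\tilde{\mathbf r}\cdot\nabla$.

\subsection{Two auxiliary estimates}
\begin{lem}\label{transport}
If $k\in\{2,3\}$ and $f\in C([0,T'];H^k\cap H^1_0)$, then
$\|f\|_{L^\infty H^k}\preceq\|f(0)\|_{H^k}+\|\tilde Df\|_{L^1H^k}$. The same holds with $D_u$ in place of $\tilde D$.
\end{lem}

\begin{proof}
For $i+j\le k$ let $f_{ij}=\nabla^iD_b^jf$. The commutators that involve $\bv$ or $\tilde{\mathbf r}$ are $\preceq(\delta+\cX)\|f\|_{L^\infty H^k}$ in $L^1L^2$. By \eqref{comm} and Hardy's inequality,
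\[
\|[D_u,\nabla^i]D_b^jf\|\le C\|f_{ij}\|+C\e^{-C'}\sum_{i'<i}\big(\|f_{i'j}\|+\|f_{i',j+1}\|\big).
\]
Gronwall's lemma and induction on $i$ give
\[
\|f_{ij}\|_{L^\infty L^2}\preceq\|f(0)\|_{H^k}+\|\tilde Df\|_{L^1H^k}+(\delta+\cX)\|f\|_{L^\infty H^k}.
\]
Sum over $i$ with $j=0$, and absorb the last term.
\end{proof}

\begin{lem}\label{relax}
Let $W\in L^2(H^3\cap H^2_0)$ and $\Theta\in C([0,T'];H^2_0)$ satisfy
\[
\e^2\Delta^2W+D_b\Delta\Theta=f_1,\qquad \tilde D\Theta-D_bW=f_2 .
\]
Then
\[
\|\Theta\|_{L^\infty H^2}+\|W\|_{L^2H^3}\preceq\|\Theta(0)\|_{H^2}+\|\Theta\|_{L^2H^1}+\|W\|_{L^2H^2}+\|f_1\|_{L^2H^{-1}}+\|f_2\|_{L^2H^2}.
\]
\end{lem}

\begin{proof}
The second equation gives
\[
\frac{\e^2}2\frac d{dt}\|\Delta\Theta\|^2=\e^2\la\Delta D_bW+\Delta f_2-[\Delta,\tilde D]\Theta,\Delta\Theta\ra .
\]
Up to terms $\preceq\|W\|_{H^2}\|\Theta\|_{H^2}$, integration by parts turns $\e^2\la\Delta D_bW,\Delta\Theta\ra$ into
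\[
-\la\e^2\Delta^2W,D_b\Theta\ra=-\|\nabla D_b\Theta\|^2-\la f_1+[\Delta,D_b]\Theta,D_b\Theta\ra .
\]
Here we used $D_b\Theta\in H^1_0$. By \eqref{Cb} and Hardy's inequality, $\|\nabla D_e\Theta\|\lesssim\|\nabla D_b\Theta\|$. So \eqref{comm} gives
\[
\e^2\|[\Delta,\tilde D]\Theta\|\,\|\Delta\Theta\|\le\tfrac12\|\nabla D_b\Theta\|^2+C(1+\|\bv\|_{H^3})\,\e^2\|\Delta\Theta\|^2+C\|\nabla\Theta\|^2 .
\]
Now \eqref{crude}, Young's inequality and Gronwall's lemma bound $\|\Theta\|_{L^\infty H^2}$. Elliptic regularity for the first equation then bounds $\|W\|_{L^2H^3}$.
\end{proof}

\subsection{Proof of Theorem \ref{nonlinear}}

{\bf Step I. Low norms.} Define $\theta$ by $D_u\theta=V$ and $\theta(0)=0$. Then $\theta\in C([0,T'];H^3\cap H^2_0)$, and $\|\theta\|_{L^\infty H^3}\preceq\cX$ by Lemma \ref{transport}. The function $S=A-D_b\theta$ satisfies
\[
D_uS=-\bv\cdot\nabla A-R_2-\mathbf r\cdot\nabla\theta,\qquad S(0)=A_0,
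\]
so $\|S\|_{L^\infty H^2}\preceq\Lambda$. By \eqref{pert},
\[
L\theta=D_b\Delta S+\{S,\Delta\psi\}+\{A,\Delta A\}-\{V,\Delta V\}-R_1,
\]
and hence $\|L\theta\|_{L^1H^{-1}}\preceq\Lambda$. Also $\cN(0)=\|\nabla V_0\|$. Theorem \ref{linear}, \eqref{p1} and \eqref{p2} give
\begin{equation}\label{low}
\|(V,A)\|_{L^\infty H^1}+\|V\|_{L^2H^2}\preceq\Lambda .
\end{equation}

{\bf Step II. Intermediate norms.} Write the first equation of \eqref{pert} as
\[
\p_t\Delta V-\e^2\Delta^2V=\nabla^\perp\cdot\dv\Pi-R_1,\qquad \Pi=(\bb+\nabla^\perp A)^{\otimes2}-\bb^{\otimes2}-(\bu+\bv)^{\otimes2}+\bu^{\otimes2}.
\]
By \eqref{low}, $\|\p_t\Delta V\|_{L^2H^{-2}}\preceq\Lambda$. Since $\p_tV\in H^2_0$,
\begin{equation}\label{interp}
\|\p_tV\|_{L^2H^1}^2\preceq\Lambda\,\|\p_tV\|_{L^2H^2}.
\end{equation}
The second equation of \eqref{pert} gives $\|\p_tA\|_{L^2H^1}\preceq\Lambda+\|A\|_{L^2H^2}$. We apply the usual energy estimate for the time-differentiated Stokes problem \cite{T}. Its source lies in $L^2H^{-2}+L^1H^{-1}$, and its initial value satisfies $\|\p_tV(0)\|_{H^1}\preceq\delta$. We obtain
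\begin{equation}\label{dt}
\|\p_tV\|_{L^2H^2}\preceq\Lambda+\|A\|_{L^2H^2}+\|\p_tV\|_{L^2H^1}.
\end{equation}
Next apply Lemma \ref{relax} to $(W,\Theta)=(V,A)$, with $f_2=-R_2$ and
\[
f_1=F:=D_u\Delta V+\{V,\Delta\varphi\}-\{A,\Delta\psi\}+\{V,\Delta V\}-\{A,\Delta A\}+R_1 .
\]
This gives $\|A\|_{L^\infty H^2}+\|V\|_{L^2H^3}\preceq\Lambda+\|\p_tV\|_{L^2H^1}$. Combining it with \eqref{interp}, \eqref{dt} and Young's inequality, we get
\begin{equation}\label{mid}
\|\p_tV\|_{L^2H^2}+\|A\|_{L^\infty H^2}+\|V\|_{L^2H^3}\preceq\Lambda,\qquad\text{and hence}\qquad\|F\|_{L^2L^2}\preceq\Lambda .
\end{equation}

{\bf Step III. Top norms.} The pair $(W,\Theta)=(D_bV,D_bA)$ satisfies the hypotheses of Lemma \ref{relax} with
\[
f_1=D_bF+\e^2\Delta[\Delta,D_b]V+\e^2[\Delta,D_b]\Delta V+D_b[\Delta,D_b]A,\qquad f_2=\tilde{\mathbf r}\cdot\nabla A-D_bR_2 .
\]
By \eqref{crude} and \eqref{mid}, every term on the right-hand side in that lemma is $\preceq\Lambda$. Thus $\|D_bA\|_{L^\infty H^2}\preceq\Lambda$. The equation $\e^2\Delta^2V=F-D_b\Delta A$ now gives $\|V\|_{L^2H^4}\preceq\Lambda$. Lemma \ref{transport} and \eqref{crude} give $\|A\|_{L^\infty H^3}\preceq\Lambda$. Interpolating between $V\in L^2H^4$ and $\p_tV\in L^2H^2$ bounds $\|V\|_{L^\infty H^3}$.

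We have shown, for a suitable $K$ and small $\e$, that $\cX+\delta\le\e^K$ implies $\cX\le\frac14\e^{-K}(\delta+\cX^2)$. Since $\delta\le\e^{3K}$, the bound $\cX\le\e^{-K}\delta$ improves to $\cX\le\frac12\e^{-K}\delta$. As $\cX$ is continuous in $T'$, the local theory completes the proof. \qed

\section{Construction of approximate solutions}

Let $\cO^\mu$ be the class of functions on $(0,T]\times\overline\Omega$, or on $(0,T]\times\Gamma$, with $|(t\p_t)^i\nabla^jf|\le Ct^\mu$. Here and in the Appendix we suppress the number of derivatives and weights in $\cO^\mu$ and $\cS^\mu$. Each statement means that the conclusion holds up to any prescribed order if the hypotheses hold up to a sufficiently high order. Only finitely many steps are performed, and this determines $\ell$ and $m$. Note that multiplication by $Y$ and integration over $(Y,\infty)$ map $\cS^\mu_r$ into $\cS^{\mu+1/2}_{r+1}$.

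\subsection{The layer problems}
With $\{f,g\}_0=f_Yg_x-f_xg_Y$, put
\[
\cP_1(\Phi,\Psi)=\p_t\Phi_Y+\{\Phi,\Phi_Y\}_0-\{\Psi,\Psi_Y\}_0-\Phi_{YYY},\qquad \cP_2(\Phi,\Psi)=\p_t\Psi+\{\Phi,\Psi\}_0 .
\]
Then \eqref{BL} reads $\cP_1=-\p_x\bar p$, $\cP_2=0$ for $(\Phi^p,\Psi^p)=\int_0^Y(u^p,b^p)$. Let $\cP_1',\cP_2'$ be the linearizations at $(\Phi^p,\Psi^p)$. The next two propositions are proved in the Appendix.

\begin{prop}\label{exist}
If $\bar u|_{t=0}=0$ and $\bar b|_{t=0}>0$, then \eqref{BL} has a regular solution on some interval $[0,T]$.
\end{prop}

\begin{prop}\label{linlayer}
Let the solution of \eqref{BL} be regular on $[0,T]$, with $\inf b^p>0$. Given $F\in\cS^0_1$, $G\in\cS^1_3$ and $U_\Gamma\in\cO^1$, there are $U\in\cS^1_3$ and $B\in\cS^2_3$ such that $(\Phi,\Psi)=\int_0^Y(U,B)$ satisfies
\[
\cP_1'(\Phi,\Psi)=F,\qquad \cP_2'(\Phi,\Psi)=\int_0^YG,\qquad U|_{Y=0}=U_\Gamma .
\]
\end{prop}

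\subsection{The expansion}
Let $\varphi^0,\psi^0$ be the stream functions of the ideal flow. We look for
\begin{equation}\label{ansatz}
(\varphi_N,\psi_N)=\sum_{j=0}^N\e^j\Big[(\varphi^j,\psi^j)+\e\chi(y)(\Phi^j,\Psi^j)\Big(t,x,\frac y\e\Big)\Big],\qquad(\Phi^j,\Psi^j)=\int_0^Y(U^j,B^j),
\end{equation}
where $U^j\in\cS^1_3$, $B^j\in\cS^2_3$, and where $\varphi^j,\psi^j\in\cO^1$ vanish on $\Gamma$ for $j\ge1$.

\begin{prop}\label{approx}
Let $T$ be as in Theorem \ref{main}(ii) and $N\ge2$. There is a family \eqref{ansatz} with initial value $(\varphi^0,\psi^0)|_{t=0}$ which is admissible, is of class \eqref{strong}, has $\nabla\psi_N|_\Gamma$ independent of $t$, and satisfies
\begin{equation}\label{res}
\|R_1\|_{L^2L^2}+\|R_1\|_{W^{1,1}(0,T;H^{-1})}+\|R_2\|_{L^\infty W^{3,\infty}}\lesssim\e^{N-1}.
\end{equation}
\end{prop}

\begin{proof}
Each $\Phi^j$ or $\Psi^j$ is the sum of its limit as $Y\to\infty$, which lies in $\cO^{3/2}$, and a decaying part. Insert a sum of the form \eqref{ansatz} into $\cM$ and $\cI$. Expand by Taylor's formula in $y=\e Y$ every slowly varying factor that multiplies a decaying profile, including the metric coefficients. This gives
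\begin{equation}\label{exp}
\cM\sim\sum_{k\ge0}\e^k\big(M^k+\e^{-1}\tilde M^k\big),\qquad \cI\sim\sum_{k\ge0}\e^k\big(I^k+\e\tilde I^k\big),
\end{equation}
with slowly varying $M^k,I^k\in\cO^0$, and with profiles $\tilde M^k\in\cS^{-1/2}$ and $\tilde I^k\in\cS^{3/2}_4$.

To check the powers of $\e$ and the classes, observe that the worst terms of $\tilde M^k$ are $\p_t\p_YU^j$ and $\p_Y^3U^j$. In $\cI$, the decaying part of $\p_t\Psi^j$ lies in $\cS^{3/2}_4$. Finally, each bracket contains an $x$-derivative, and $\p_x\varphi_N$, $\p_x\psi_N$ vanish on $\Gamma$. Against a profile they therefore supply a factor $y=\e Y$, which gains one power of $\e$ and one normal derivative.

We arrange by induction on $N$ that \eqref{BC} holds and that all four coefficients in \eqref{exp} vanish for $k\le N$. For $N=0$, $M^0=I^0=0$ are the ideal equations. At fixed $Y$, the leading terms of $\cM$ and $\cI$ are $\e^{-1}\p_Y\cP_1(\Phi^p,\Psi^p)$ and $\e\cP_2(\Phi^p,\Psi^p)$. They vanish, so $\tilde M^0=\tilde I^0=0$.

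Assume the claim for $N=j-1$. By \eqref{BC}, $\cI=0$ on $\Gamma$, so $I^j|_\Gamma=-\tilde I^{j-1}|_{Y=0}=0$. Let $(\varphi^j,\psi^j)$ solve the ideal system linearized at $(\varphi^0,\psi^0)$, with sources $(-M^j,-I^j)$ and zero initial and boundary values. In velocity form the sources are $-\nabla^\perp\Delta_D^{-1}M^j$ and $-\nabla^\perp I^j$, where $\Delta_D$ is the Dirichlet Laplacian. They are divergence free and tangent to $\Gamma$. In Els\"asser variables this is a pair of transport equations, tangent to $\Gamma$, with a pressure. It is solvable in $H^k$ without compatibility conditions, and the norm of the solution is bounded by the time integral of the norm of the sources, see \cite{Se}. So the solution is $O(t)$, and the equations bound its $t\p_t$ derivatives. Thus $\varphi^j,\psi^j\in\cO^1$. Adding $\e^j(\varphi^j,\psi^j)$ removes $M^j$ and $I^j$, and changes no coefficient with $k<j$.

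With the resulting $\tilde M^j,\tilde I^j$, apply Proposition \ref{linlayer} with
\[
F=\int_Y^\infty\tilde M^j,\qquad G=-\p_Y\tilde I^j,\qquad U_\Gamma=-\p_y\varphi^j|_\Gamma .
\]
Adding $\e^{j+1}\chi(\Phi^j,\Psi^j)$ restores the no-slip condition. It changes $\tilde M^j$ by $\p_Y\cP_1'=-\tilde M^j$, and it changes $\tilde I^j$ by the decaying part of $\cP_2'$, which is $-\tilde I^j$. Its other effects have index $k>j$. This completes the induction.

For $k>N\ge2$, $M^k$ consists of $\p_t\Delta$ applied to a function in $\cO^{3/2}$, and of terms with a factor in $\cO^1$ that is not differentiated in time. So $M^k\in\cO^{1/2}$. Up to factors in $\cO^0$, we therefore have
\[
R_1\in\e^{N+1}\cO^{1/2}+\e^N\cS^{-1/2},\qquad R_2\in\e^{N+1}\cO^0+\e^{N+2}\cS^{3/2}_4 .
\]
A profile $f\in\cS^{-1/2}$ satisfies $\|f\|\lesssim t^{-1/4}$. By Hardy's inequality it also satisfies $\|f\|_{H^{-1}}\lesssim t^{1/4}$ and $\|\p_tf\|_{H^{-1}}\lesssim\|y\p_tf\|\lesssim t^{-3/4}$. This proves \eqref{res} and (H2). The classes of the profiles give \eqref{strong}, (H1) and the initial value.

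Near $\Gamma$ we have $\p_y(\varphi_N,\psi_N)=(u^p,b^p)(t,x,y/\e)+O(y+\e)$, so \eqref{subA} implies (H3) for small $y_0$ and $\e$. Finally, by \eqref{BC}, $\p_t\p_y\psi_N|_\Gamma=\p_yR_2|_\Gamma=O(\e^{N+1})$. The left-hand side is a polynomial in $\e$ of degree at most $N$, so it vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For data in $H^m$ that are divergence free and tangent to $\Gamma$, the ideal system has a unique local solution in $\bigcap_{j\le m}C^j([0,T];H^{m-j})$, see \cite{Se}. Since $\bu_0|_\Gamma=0$, Proposition \ref{exist} applies. The layer satisfies $u^p=O(t)$ and $b^p=\bb_0\cdot\bt+O(t)$, so \eqref{subA} holds for small $T$. This proves (i).

For (ii), fix an integer $N\ge3K+2$ and apply Theorem \ref{nonlinear} to the family of Proposition \ref{approx}. We have $\delta\lesssim\e^{N-1}$, also for the modified data. So the solution exists on $[0,T]$ and differs from $\nabla^\perp(\varphi_N,\psi_N)$ by at most $C\e^{N-1-K}$ in $H^2\subset L^\infty$. Since
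\[
\nabla^\perp(\varphi_N,\psi_N)=(\bu^0,\bb^0)+\chi\,(U^0\bt,B^0\bt)+O(\e)\quad\text{in }L^\infty,
\]
we obtain \eqref{conv}. \qed

\section{Linear instability above the Alfv\'en speed}

We prove Theorem \ref{sharp} by placing the classical instability of a current-vortex sheet inside the layer, in the spirit of \cite{Gr}. For a wave number $k_*>0$ and $\Im c>0$, consider
\begin{equation}\label{Ray}
(Qh')'=k_*^2Qh,\qquad h(0)=h(\infty)=0,\qquad Q=(U_*-c)^2-B_*^2 .
\end{equation}
Note that $Q\ne0$. Choose $0<\beta_*<\min\{1,\kappa-1\}$, define $k_*$ by $\coth k_*=1/\beta_*$, and let
\[
U_*=\kappa\mu,\qquad B_*=\beta_*+(1-\beta_*)\mu,
\]
where $0\le\mu(Y)\le1$, $\mu=0$ near $Y=0$ and $\mu=1$ for $Y\ge2$. Then $0\le U_*\le\kappa B_*$.

If $\mu=\mathbf 1_{Y>1}$, continuity of $h$ and $Qh'$ reduces \eqref{Ray} to
\[
\beta_*^{-1}(c^2-\beta_*^2)+(\kappa-c)^2-1=0 .
\]
The discriminant is $4\beta_*^{-1}((1+\beta_*)^2-\kappa^2)<0$, so there is a root with $\Im c>0$. For general $\mu$, solve the equation with $h(0)=0$ and $Qh'(0)=1$. The eigenvalues are the zeros of the holomorphic function $c\mapsto Q(h'+k_*h)(2)$. This function converges locally uniformly when $\mu$ converges in $L^1(0,2)$. By Hurwitz' theorem, \eqref{Ray} has a nonzero solution $h_*\in H^1_0(0,\infty)$ with $\Im c>0$ for some smooth $\mu$.

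The corresponding circular fields satisfy \eqref{BC}, (H1), $\mathbf r=0$, and (H3) with $\alpha_0$ replaced by $\kappa$. Let $\e=k_*/k$ with $k\in\mathbb N$, let $h\in C_c^\infty(0,\infty)$ be close to $h_*$ in $H^1$, and put
\[
\theta=\Re\big(e^{ik(x-ct)}h(y/\e)\big),\qquad \lambda=k\,\Im c .
\]
On the complex mode, $D_u^2-D_b^2$ acts on $z$ as multiplication by $-k^2Q$, up to a relative error $O(\e)$. In \eqref{weak} the curvature, the viscous term and the term with $\mathbf G$ are also of relative size $O(\e)$, with constants depending on $h$. The leading term vanishes for $h=h_*$ by \eqref{Ray}. Hence
\[
\|L\theta(t)\|_{H^{-1}}\le\big(C\|h-h_*\|_{H^1}+C_h\e\big)k^2\e^{-1/2}e^{\lambda t}.
\]
On the other hand, $\cN(0)\le C_hk\e^{-1/2}$, and $\cN(T)\ge\|D_bz(T)\|\ge C^{-1}k\e^{-1/2}e^{\lambda T}$ for large $k$. Here $C$ does not depend on $h$. Therefore
\[
\limsup_{k\to\infty}\frac{\cN(0)+\|L\theta\|_{L^1H^{-1}}}{\cN(T)}\le C\|h-h_*\|_{H^1}.
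\]
The right-hand side can be made arbitrarily small, so \eqref{mainest} fails. \qed

\appendix
\section{Solvability of the boundary layer equations}

\subsection{Flux coordinates}
Following \cite{LWXY}, we use $\eta=\Psi$ as normal variable. For any $(\Phi,\Psi)$ with $u=\Phi_Y$, $b=\Psi_Y>0$ and $\Phi=\Psi=0$ at $Y=0$, the chain rule gives, with derivatives on the right taken in $(t,x,\eta)$,
\begin{equation}\label{flux}
\cP_1=u_t+uu_x-bb_x-b(bu_\eta)_\eta+\cP_2u_\eta,\qquad \p_Y\cP_2=b_t+ub_x-bu_x+\cP_2b_\eta .
\end{equation}
For a regular layer with $\inf b>0$, the ratio $\eta/Y$ is bounded above and below and has bounded derivatives of the type in \eqref{S}. Also $\p_Y=b\p_\eta$. Hence the classes $\cS^\mu_r$, $r\le3$, are the same in both coordinates.

Both propositions reduce to a system for $\bq=(q_1,q_2)$ of the form
\begin{equation}\label{sys}
\begin{cases}
\p_tq_1+u\p_xq_1-b\p_xq_2-b\p_\eta(b\p_\eta q_1+aq_2)+(\mathbb A\bq)_1=f_1,\\
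\p_tq_2+u\p_xq_2-b\p_xq_1+(\mathbb A\bq)_2=f_2,\qquad q_1|_{\eta=0}=q_\Gamma\in\cO^1 .
\end{cases}
\end{equation}

\emph{The nonlinear problem.} Subtracting the traces of the ideal equations, we obtain \eqref{sys} with
\begin{equation}\label{nl}
(u,b)=(\bar u,\bar b)+\bq,\quad a=0,\quad \mathbf f=0,\quad q_\Gamma=-\bar u,\quad
\mathbb A=\begin{pmatrix}\bar u_x&-\bar b_x\\ \bar b_x&-\bar u_x\end{pmatrix}.
\end{equation}
Given a solution, define $\Psi$ by $Y=\int_0^\Psi d\eta/b$, and let $\Phi=\int_0^Yu$. By \eqref{flux}, $\p_Y\cP_2=\cP_2b_Y/b$, and $\cP_2=0$ at $Y=0$. So $\cP_2=0$, and \eqref{BL} holds.

\emph{The linearized problem.} Here $(u,b)=(u^p,b^p)$. The variation of $(u,b)$ at fixed $\eta$ is $\bq=(U,B)-(u_\eta,b_\eta)\Psi$. Linearizing \eqref{flux}, we obtain \eqref{sys} with
\begin{equation}\label{ln}
a=u_\eta,\quad q_\Gamma=U_\Gamma,\quad \mathbf f=(F,G)-(u_\eta,b_\eta)\int_0^YG,\quad
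\mathbb A=\begin{pmatrix}u_x&-b_x-(bu_\eta)_\eta\\ b_x&-u_x\end{pmatrix}.
\end{equation}
Given $\bq$, we recover $\Psi=b\int_0^Yq_2/b\,dY$ and $(U,B)=\bq+(u_\eta,b_\eta)\Psi$. Then $r=\cP_2'-\int_0^YG$ satisfies $r_Y=rb_Y/b$ and vanishes at $Y=0$. So $r=0$, and $\cP_1'=F$ follows. The integrals from $0$ to $Y$ supply a factor $Y$, and $Y\p_Y$ preserves $\cS^\mu_3$. Hence $\mathbf f\in\cS^0_1\times\cS^1_3$, and $\bq\in\cS^1_3\times\cS^2_3$ implies $(U,B)\in\cS^1_3\times\cS^2_3$.

It remains to solve \eqref{sys} in $\cS^1_3\times\cS^2_3$ in both cases.

\subsection{Conormal estimates}
Let $s=\log t$, $Z=\eta/\sqrt t$, $\bq=t\hat\bq$ and $\cZ=(\p_s,\p_x,Z\p_Z)$. Then \eqref{sys} becomes
\begin{equation}\label{ss}
\frac1b\Big(\p_s-\frac Z2\p_Z+1+tu\p_x+t\mathbb A\Big)\hat\bq-t\p_x(\hat q_2,\hat q_1)-\Big(\p_Z\big(b\p_Z\hat q_1+\sqrt t\,a\hat q_2\big),0\Big)=\frac{\mathbf f}b ,
\end{equation}
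where $\sqrt t\,a=O(t)$. Subtracting $t^{-1}q_\Gamma e^{-Z}$ from $\hat q_1$ makes the boundary condition homogeneous. It adds a source of the form $\mathbf f'+(\p_Zf'',0)$, with $\mathbf f',f''$ bounded and decaying.

Fix an even $k\ge8$ and $j=k/2+1$. Let $\varrho=(Z_0+Z)^k$ with $Z_0$ large, and define
\[
|f|_k^2=\sum_{|\gamma|\le k}\|\varrho\cZ^\gamma f\|^2_{L^2_{x,Z}},\qquad
\mathsf N_k(\hat\bq)^2=\sup_{s\le\log T}\Big(|\hat\bq|_k^2+\int_{s-1}^s|\p_Z\hat q_1|_k^2\Big),
\]
\[
\mathsf M_j(\hat\bq)=\sum_{|\gamma|\le j}\sup\,(1+Z)^j\big(|\cZ^\gamma\hat\bq|+|\cZ^\gamma\p_Z\hat q_1|\big).
\]
We treat two linear problems at once. The first is \eqref{ln}. The second is the iteration scheme for \eqref{nl}, in which $(u,b)=(\bar u,\bar b)+t\hat\bq^*$ is given, with $(\mathsf N_k+\mathsf M_j)(\hat\bq^*)\le R$, $R\geq1$, and with $TR$ so small that $b$ has a fixed positive lower bound. In the second case the constants below do not depend on $R$ or $T$. In the first case $R$ is a fixed constant.

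Apply $\cZ^\gamma$ to \eqref{ss}, $|\gamma|\le k$, and multiply by $\varrho^2\cZ^\gamma\hat\bq$. Put
\[
e_\gamma=\int b^{-1}\varrho^2|\cZ^\gamma\hat\bq|^2,\qquad d_\gamma=\int\varrho^2|\p_Z\cZ^\gamma\hat q_1|^2 .
\]
The $\p_x$ terms are symmetric. The term $-\frac Z2\p_Z$ has the good sign, because $Z\varrho^2$ increases. The derivatives $\p_sb$ and $Z\p_Zb$ are $O(tR)$. The terms with $\p_Z\varrho$ are absorbed when $Z_0$ is large.

Write $\gamma'\prec\gamma$ if $|\gamma'|<|\gamma|$, or if $|\gamma'|=|\gamma|$ and $\gamma'$ has fewer $x$-derivatives. Commutators with the diffusion are kept in divergence form and integrated by parts. Each commutator term is of one of three kinds:
\begin{itemize}
\item it has a bounded coefficient and an index $\gamma'\prec\gamma$;
\item it has at most $k$ conormal derivatives on $\hat\bq$ and a coefficient $O(tR)$;
\item it has more than $j$ derivatives on $t\hat\bq^*$, so that the other factor is bounded by $\mathsf M_j(\hat\bq)$.
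\end{itemize}
The third kind does not occur for \eqref{ln}, whose coefficients have bounded derivatives. We obtain
\[
\frac{de_\gamma}{ds}+e_\gamma+c\,d_\gamma\le C\sum_{\gamma'\prec\gamma}(e_{\gamma'}+d_{\gamma'})+CtR|\hat\bq|_k^2+C+C\big(tR\,\mathsf M_j(\hat\bq)\big)^2 .
\]
Sum with rapidly decreasing weights along $\prec$, and use $\int_{-\infty}^{\log T}t\,ds=T$. Gronwall's lemma gives
\begin{equation}\label{Nk}
\mathsf N_k(\hat\bq)\le C\big(1+TR\,\mathsf M_j(\hat\bq)\big),
\end{equation}
without the last term in the case \eqref{ln}. Conversely,
\begin{equation}\label{Mj}
\mathsf M_j(\hat\bq)\le C\big(1+\mathsf N_k(\hat\bq)\big).
\end{equation}
Indeed, Sobolev's inequality on slabs of unit length in $s$ bounds $\cZ^\gamma\hat q_1$ for $|\gamma|\le j+1\le k-2$. Integrating the second equation along characteristics, on which $Z$ decreases, then bounds $\cZ^\gamma\hat q_2$ for $|\gamma|\le j$. Finally, integrating the first equation over $(Z,\infty)$, and using Sobolev's inequality in $x$, bounds $\cZ^\gamma\p_Z\hat q_1$.

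If the sources are cut off for $s\le s_0$, then \eqref{ss} is a symmetric hyperbolic-parabolic problem with trivial past. It is solved in the usual way, by Galerkin's method and conormal mollification. The estimates are uniform in $s_0$, so we may let $s_0\to-\infty$. This solves \eqref{ln} on all of $[0,T]$, with $\bq\in\cS^1$.

For \eqref{nl}, take $R$ large and then $T$ small. By \eqref{Nk} and \eqref{Mj}, the map $\hat\bq^*\mapsto\hat\bq$ preserves the set $\{\mathsf N_k+\mathsf M_j\le R\}$. The difference of two images solves \eqref{ss} with a zero boundary value and a source $\mathbf f'+(\p_Zf'',0)$, where $|\mathbf f'|+|f''|\le CtR\,|\hat\bq^*_{(1)}-\hat\bq^*_{(2)}|$. The energy estimate with $k=0$ shows that the map is a contraction for $\mathsf N_0$. Its fixed point solves \eqref{nl}, with $\bq\in\cS^1$ up to order $j$.

\subsection{Normal derivatives}
We use the two equations of \eqref{sys} in turn. The second is a transport equation in $(t,x)$ with a right-hand side in $\cS^1$, so $q_2\in\cS^2$. The first gives $\p_\eta(b\p_\eta q_1+aq_2)\in\cS^0$, and integration from infinity gives $q_1\in\cS^1_1$.

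Suppose that $q_1\in\cS^1_i$ and $q_2\in\cS^2_{i-1}$ for some $1\le i\le3$. Applying $\p_\eta^i$ to the second equation gives a transport equation for $\p_\eta^iq_2$ with bounded coefficients and a source in $\cS^{1-i/2}$. This source is integrable in time, because $1-i/2>-1$. Hence $q_2\in\cS^2_i$. If $i\le2$, then $\p_\eta^{i-1}$ applied to the first equation gives $q_1\in\cS^1_{i+1}$, since $f_1\in\cS^0_1$. In the nonlinear case the differentiated equations are linear in the highest normal derivative, so the same argument applies. Thus $\bq\in\cS^1_3\times\cS^2_3$, which proves Propositions \ref{exist} and \ref{linlayer}. \qed

\end{document}
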